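\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bd}{\mathbf d}
\newcommand{\bm}{\mathbf m}
\newcommand{\bn}{\mathbf n}
\newcommand{\bp}{\mathbf p}
\newcommand{\FI}{\mathbf{FI}}
\newcommand{\FS}{\mathbf{FS}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\operatorname{id}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{eg}[equation]{Example}

\begin{document}

\title{Noetherian modules over wreath products involving categories of surjections}
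\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Modules over categories of finite sets, and over their wreath products with groups, are basic objects in representation stability, and most of their applications rest on a noetherian theorem. For the category $\FS_G$ of $G$-labelled surjections, Sam and Snowden proved such a theorem when $G$ is finite. We settle the case of an arbitrary group: all finitely generated $\FS_G^{\rm op}$-modules over a ring $k$ are noetherian if and only if all the group rings $k[G^n]$ are left noetherian. This holds in particular when $G$ is polycyclic-by-finite and $k$ is left noetherian. The same criterion is valid for regular monoids and for commutative monoids.
\end{abstract}

\tableofcontents

\section{Introduction}

A sequence of modules $V_0,V_1,V_2,\ldots$ arising in algebra or topology often carries more than an action of a symmetric group on each term. Maps between finite sets induce maps between the terms, and the whole sequence becomes a single module over a category of finite sets. This point of view has been very successful in the study of configuration spaces, congruence subgroups and varieties of tensors; see for example \cite{CEF,CEFN,DK,PS,SS1}. It works best when the category is \emph{locally noetherian}, meaning that submodules of finitely generated modules are finitely generated, since finite generation then survives the passage to kernels and homology. For the category $\FI$ of injections, over an arbitrary noetherian ring, this was proved in \cite{CEFN}. Related chain conditions go back to Higman \cite{Higman} and Cohen \cite{Cohen}.

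Contravariant modules over the category $\cE$ of surjections, usually called $\FS^{\rm op}$-modules, are much larger: their dimensions can grow exponentially. Sam and Snowden \cite{SS1} showed that they too are locally noetherian, and deduced the Lannes--Schwartz artinian conjecture; see also \cite{PS,Richter}, and the survey \cite{Djament}. Their theorem has since been applied to Kazhdan--Lusztig polynomials of matroids \cite{PY} and to the homology of moduli spaces of stable curves \cite{Tosteson}.

In \cite{SS2}, Sam and Snowden studied the wreath products of these two categories with a group $G$, which they denoted by $\FI_G$ and $\FS_G$. Over a left noetherian ring $k$, they proved that $\FI_G$ is locally noetherian whenever $G$ is polycyclic-by-finite. Their theorem for $\FS_G^{\rm op}$ requires $G$ to be finite, which leaves the problem of deciding for which infinite groups it holds. The two categories differ in an essential way. Every term of a principal projective $\FI_G$-module is a sum of copies of one fixed group ring $k[G^d]$, whereas a surjection makes copies of labels, so that the $n$th term of a principal $\FS_G^{\rm op}$-module is free over $k[G^n]$. When $G$ is finite, such a module remains finitely generated after restriction to $\cE$; when $G$ is infinite, it does not. The closest result we know of that allows infinitely many labels is a well-quasi-ordering theorem of Draisma and Oosterhof \cite{DO}, proved in connection with toric fibre products, from which the case of a finitely generated abelian group can be extracted.

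Here we solve the problem for every group. We work with the wreath products $M\wr\cE$ and $M\wr\cT$, where $M$ is a monoid and $\cT$ is the category of all maps between finite sets. We prove that each of these is locally noetherian over $k$ if and only if $k[M^n]$ is left noetherian for all $n$, whenever
\begin{itemize}
\item $M$ is a group, or more generally a regular monoid or a monoid with finitely many left ideals, or
\item $M$ is commutative.
\end{itemize}
In particular, $\FS_G^{\rm op}$ is locally noetherian over a left noetherian ring for every polycyclic-by-finite group~$G$. We do not know whether the criterion holds for all monoids.

The first case is the main one. Its hypothesis supplies no ordering of the labels, so the Gr\"obner method of \cite{SS1,Richter} is not available, and we use noetherian induction on the sets on which $M$ acts instead. A single non-zero element of a submodule is shown to force the submodule to contain a product of ideals in a free ring, and modulo such a product the problem can be cut into smaller ones. The cutting step is a linear counterpart of the inductive proofs of Higman's lemma in \cite{dJP,MR}. The general plan of using one equation to descend to a simpler object is familiar from other noetherian theorems, such as Draisma's \cite{Draisma}.

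Section \ref{sec:prelim} contains the definitions, and the easy direction of the criterion. The core of the paper is Section \ref{sec:P}, where we attach a module $P_X$ to each $M$-act $X$ and prove that it is noetherian with very general coefficients (Theorem \ref{thm:P}). The criterion for groups and regular monoids is deduced in Section \ref{sec:groups}; see Theorem \ref{thm:main} and Corollary \ref{cor:poly}. Section \ref{sec:comm} treats commutative monoids (Theorem \ref{thm:comm}), by the method of \cite{DO}. Section \ref{sec:T} gives an application to finite bases for polynomials with operators (Theorem \ref{thm:T}).

\section{Preliminaries}\label{sec:prelim}

Throughout, $M$ is a monoid and $k$ is a non-zero ring with identity, not necessarily commutative. Tensor products are over $\Z$ unless indicated otherwise. The three subsections below deal with wreath products (Subsection \ref{ss:wreath}), modules (Subsection \ref{ss:modules}) and acts (Subsection \ref{ss:acts}). A general reference for acts is \cite{KKM}.

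\subsection{Wreath products}\label{ss:wreath}

Let $\N=\{0,1,2,\ldots\}$, and write $\bn=\{1,\ldots,n\}$ for $n\in\N$. Our categories have object set $\N$, their morphisms are composed from left to right, and $\cC_{m,n}$ denotes the set of morphisms $m\to n$ in $\cC$. In the category $\cT$ these are the maps $\bm\to\bn$, and in the subcategory $\cE$ they are the surjections.

A morphism $m\to n$ of the \emph{wreath product} $M\wr\cT$ is a pair $(\ba,\alpha)$, with $\ba=(a_1,\ldots,a_m)\in M^m$ and $\alpha\in\cT_{m,n}$. Composition is given by
\[
(\ba,\alpha)(\bb,\beta)=\big((a_1b_{1\alpha},\ldots,a_mb_{m\alpha}),\alpha\beta\big).
\]
The pairs with $\alpha$ surjective form the subcategory $M\wr\cE$. For a group $G$, the category $G\wr\cE$ is equivalent to $\FS_G$, up to the isolated object $0$.

Morphisms can also be placed side by side. Given $(\ba,\alpha):m\to n$ and $(\bb,\beta):m'\to n'$, the morphism $(\ba,\alpha)\oplus(\bb,\beta):m+m'\to n+n'$ has as its tuple the concatenation of $\ba$ and $\bb$, and its map sends $i\mapsto i\alpha$ and $m+j\mapsto n+j\beta$. The subcategory $M\wr\cE$ is closed under $\oplus$. We identify $\ba\in M^n$ with the morphism $(\ba,\id):n\to n$.

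\subsection{Modules}\label{ss:modules}

Let $\cC$ be $M\wr\cE$ or $M\wr\cT$. A \emph{$k\cC$-module} is a graded left $k$-module $V=\bigoplus_{n\in\N}V_n$, together with a $k$-linear map $V_n\to V_m:v\mapsto\phi v$ for each $\phi\in\cC_{m,n}$, such that identity morphisms act as identities and $\phi(\psi v)=(\phi\psi)v$. In other words, it is a contravariant functor from $\cC$ to left $k$-modules. The \emph{principal} modules are
\[
F_d=\bigoplus_{n\in\N}k[\cC_{n,d}]\qquad(d\in\N),
\]
on which $\cC$ acts by composition. We call $k\cC$ \emph{locally noetherian} if every finitely generated $k\cC$-module is noetherian. As such a module is a quotient of a finite direct sum of principal modules, it is equivalent to ask that each $F_d$ be noetherian.

\begin{lemma}\label{lem:nec}
If $k\cC$ is locally noetherian, then $k[M^n]$ is left noetherian for all $n\in\N$.
\end{lemma}

\begin{proof}
A left ideal $I$ of $k[M^n]$ is a subset of $F_n$, and generates the submodule $\sum_\phi\phi I$. For $\phi=(\bb,\beta)$, the elements of $\phi I$ are combinations of morphisms with underlying map $\beta$. Hence $\sum_\phi\phi I$ meets $k[M^n]$ in $I$, and a strictly ascending chain of left ideals yields a strictly ascending chain in $F_n$.
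\end{proof}

Our induction will repeatedly enlarge the ring of coefficients, so we need a flexible notion of module. By a \emph{module}, without qualification, we mean an abelian group equipped with an indexed family of additive endomorphisms, called its \emph{operators}. Submodules are the subgroups invariant under all operators. Homomorphisms and direct sums are formed between modules with the same index set. The tensor product $N\ot N'$ of two modules has operators $\omega\ot1$ and $1\ot\omega'$, indexed by the disjoint union of the two index sets; we reorder tensor factors freely.

A $k\cC$-module is a module in this sense. Its operators are the scalars and the morphisms, with $\phi\in\cC_{m,n}$ acting as zero outside degree $n$. The identity morphisms then act as the projections onto the homogeneous components, so the two meanings of `submodule' agree.

We regard $k$ and $\Z[M]$ as modules under left multiplication by $k$ and by $M$, respectively. A module $N$ is \emph{$M$-noetherian} if
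\[
\Z[M]^{\ot c}\ot N\quad\text{is noetherian for every $c\in\N$.}
\]
Thus, $k$ is $M$-noetherian precisely when all the rings $k[M^c]$ are left noetherian.

\begin{lemma}\label{lem:closed}
Submodules, quotients and finite direct sums of $M$-noetherian modules are $M$-noetherian. If $N$ is $M$-noetherian, then so is $\Z[M]\ot N$.
\end{lemma}

\begin{proof}
The first statement holds because tensoring with the free abelian group $\Z[M]^{\ot c}$ is exact. The second is part of the definition.
\end{proof}

\subsection{Acts}\label{ss:acts}

By an \emph{act} we mean a set $X$ with a left action of $M$ and a distinguished fixed point $0$. Subacts contain $0$, and morphisms of acts preserve it. A \emph{congruence} is an $M$-invariant equivalence relation, and a quotient $X/\theta$ is \emph{proper} if $\theta$ is not equality. The free act of rank $n$ is
\[
\Phi_n=(M\times\bn)\cup\{0\},\qquad\text{where}\qquad a(b,i)=(ab,i).
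\]
For an act $X$, let $A_X$ be the free abelian group on $X\setminus\{0\}$. We identify $0\in X$ with the zero of $A_X$, and take the elements of $M$ as operators.

For $x,y\in X$, let $X_{x,y}$ be the quotient of $X$ by the equivalence relation generated by the pairs $(ax,ay)$, $a\in M$; this relation is a congruence. The kernel of the natural map $A_X\to A_{X_{x,y}}$ is the subgroup $W_{x,y}$ generated by the differences $ax-ay$. Since $A_{X_{x,y}}$ is free abelian, the sequence
\begin{equation}\label{eq:split}
0\longrightarrow W_{x,y}\longrightarrow A_X\longrightarrow A_{X_{x,y}}\longrightarrow0
\end{equation}
splits over $\Z$, so it remains exact after tensoring with any abelian group.

\begin{lemma}\label{lem:acts}
Let $X$ be a finitely generated act, and let $N$ be an $M$-noetherian module.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{acts1} The modules $A_X\ot N$ and $W_{x,y}\ot N$, for $x,y\in X$, are $M$-noetherian.
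\item\label{acts2} If $N\neq0$, then the congruences on $X$ satisfy the ascending chain condition.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{acts1}. The module $A_X$ is a quotient of a finite direct sum of copies of $\Z[M]$, and $W_{x,y}\ot N$ embeds in $A_X\ot N$ by \eqref{eq:split}. Now apply Lemma \ref{lem:closed}.

\medskip\noindent\ref{acts2}. Fix a non-zero $\nu\in N$. For a congruence $\theta$, the kernel of $A_X\ot N\to A_{X/\theta}\ot N$ contains $(x-y)\ot\nu$ if and only if $(x,y)\in\theta$. So these kernels increase strictly with $\theta$.
\end{proof}

Next, let
\[
P_X=\bigoplus_{n\in\N}A_X^{\ot n}
\]
be the free ring on $X\setminus\{0\}$. It has a $\Z$-basis consisting of the \emph{words} $x_1\cdots x_n$ with letters in $X\setminus\{0\}$, including the empty word. We make $P_X$ a module whose operators are the morphisms of $M\wr\cE$. A morphism $(\ba,\alpha):m\to n$ acts on words of length $n$ by
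\begin{equation}\label{eq:action}
(\ba,\alpha)\,x_1\cdots x_n=(a_1x_{1\alpha})\cdots(a_mx_{m\alpha}),
\end{equation}
and annihilates all other words. Because $\alpha$ is surjective, \eqref{eq:action} is also true when some $x_i$ is $0$, both sides then being zero. It follows that the ring homomorphism $P_X\to P_Y$ induced by a morphism of acts $X\to Y$ is a homomorphism of modules.

We identify a morphism $(\ba,\alpha):m\to n$ of $M\wr\cT$ with the word $(a_1,1\alpha)\cdots(a_m,m\alpha)$ in $P_{\Phi_n}$. The morphisms of $M\wr\cE$ correspond to the words in which every index $i\in\bn$ occurs, and \eqref{eq:action} becomes composition. This has two consequences.

First, a word $u=x_1\cdots x_n$ in $P_X$ determines a morphism of acts $\Phi_n\to X:(a,i)\mapsto ax_i$, and hence a ring homomorphism $P_{\Phi_n}\to P_X$. We denote both by $\widehat u$. Then
\begin{equation}\label{eq:eval}
\phi u=\widehat u(\phi)\qquad\text{for all $\phi\in(M\wr\cE)_{m,n}$.}
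\end{equation}
Second, $P_{\Phi_d}\ot k$ is the principal module $F_d$ for $M\wr\cT$, with its operators restricted to $k$ and $M\wr\cE$, and it contains the principal module $F_d$ for $M\wr\cE$ as a submodule. This gives the following.

\begin{lemma}\label{lem:suff}
If $P_{\Phi_d}\ot k$ is noetherian for all $d\in\N$, then $k(M\wr\cE)$ and $k(M\wr\cT)$ are locally noetherian. \qed
\end{lemma}

\section{\boldmath The modules $P_X$}\label{sec:P}

Call an act $X$ \emph{good} if $P_X\ot N$ is noetherian for every $M$-noetherian module $N$. In that case $P_X\ot N$ is itself $M$-noetherian, as one sees by replacing $N$ with $\Z[M]^{\ot c}\ot N$. The aim of this section is Theorem \ref{thm:P}, which says that all finitely generated acts are good if $M$ has finitely many left ideals. Subsection \ref{ss:cut} deals with submodules that contain a product of ideals of the ring $P_X$, and Subsection \ref{ss:good} reduces the general case to these. In this section $\cC$ stands for $M\wr\cE$.

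\subsection{Submodules containing a product of ideals}\label{ss:cut}

Here $M$ is arbitrary. For a sequence $\bp=\big((x_1,y_1),\ldots,(x_r,y_r)\big)$ of pairs from an act $X$, let
\[
J(\bp)=P_X\,W_{x_1,y_1}\,P_X\cdots P_X\,W_{x_r,y_r}\,P_X
\]
be the additive subgroup of $P_X$ spanned by the indicated products; for $r=0$ this is $P_X$ itself. Note that $J(\bp)$ is spanned by homogeneous elements. We say that a submodule of $P_X\ot N$ \emph{absorbs} $\bp$ if it contains $j\ot\nu$ for all $j\in J(\bp)$ and $\nu\in N$.

\begin{lemma}\label{lem:cut}
Let $X$ be a finitely generated act, and let $\bp$ be as above, with each $X_{x_i,y_i}$ good. For every $M$-noetherian module $N$, the submodules of $P_X\ot N$ that absorb $\bp$ satisfy the ascending chain condition.
\end{lemma}

\begin{proof}
We use induction on $r$, for all $N$ at once. If $r=0$, the only such submodule is $P_X\ot N$. Suppose $r\geq1$, let $\bp'$ be $\bp$ with its first pair removed, and put
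\[
Y=X_{x_1,y_1},\qquad A=A_X,\qquad B=A_Y,\qquad W=W_{x_1,y_1}.
\]
For $0\leq t\leq n$, let
\[
\pi_t:A^{\ot n}\ot N\longrightarrow B^{\ot t}\ot A^{\ot(n-t)}\ot N
\]
be the map that applies $A\to B$ to the first $t$ factors. With a submodule $U=\bigoplus_nU_n$ of $P_X\ot N$ we associate two groups. The first is its image
\[
U^\flat=\bigoplus_{n}\pi_n(U_n),
\]
which is a submodule of $P_Y\ot N$. The second is
\[
U^\sharp=\bigoplus_{t,m\in\N}U^\sharp_{t,m},\qquad\text{where}\qquad U^\sharp_{t,m}=\pi_t(U_{t+1+m})\cap\big(B^{\ot t}\ot W\ot A^{\ot m}\ot N\big).
\]
This is a subgroup of $P_Y\ot W\ot P_X\ot N$, which we view as $P_X\ot N_1$ with
\[
N_1=P_Y\ot W\ot N.
\]
The module $N_1$ is $M$-noetherian, by Lemma \ref{lem:acts}\ref{acts1} and the goodness of $Y$. We claim that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{cuta} $U^\sharp$ is a submodule of $P_X\ot N_1$;
\item\label{cutb} if $U$ absorbs $\bp$, then $U^\sharp$ absorbs $\bp'$;
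\item\label{cutc} if $U\subseteq V$ are submodules with $U^\flat=V^\flat$ and $U^\sharp=V^\sharp$, then $U=V$.
\end{enumerate}
These claims prove the lemma. Along an ascending chain of submodules absorbing $\bp$, the $U^\flat$ stabilise because $Y$ is good, and the $U^\sharp$ stabilise by \ref{cuta}, \ref{cutb} and the inductive hypothesis. The chain then stabilises by \ref{cutc}.

\medskip\noindent\ref{cuta}. The operators of $N$ commute with each $\pi_t$, so they preserve $U^\sharp$. For $\phi\in\cC_{t',t}$, $a\in M$ and $\psi\in\cC_{m',m}$, and for $f\in U_{t+1+m}$, formula \eqref{eq:action} gives
\[
(\phi\ot a\ot\psi\ot1)\,\pi_t(f)=\pi_{t'}\big((\phi\oplus a\oplus\psi)f\big).
\]
Since $aW\subseteq W$, it follows that $\phi\ot a\ot\psi\ot1$ maps $U^\sharp_{t,m}$ into $U^\sharp_{t',m'}$. Taking two of $\phi,a,\psi$ to be identities gives invariance under the remaining operators.

\medskip\noindent\ref{cutb}. Let $b\in B^{\ot t}$, $w\in W$ and $\nu\in N$, and let $j\in J(\bp')$ be homogeneous. Choose a preimage $\widetilde b\in A^{\ot t}$ of $b$. Then $\widetilde bwj\in J(\bp)$, so $\widetilde bwj\ot\nu\in U$, and the image of this element under $\pi_t$ is $b\ot w\ot j\ot\nu$.

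\medskip\noindent\ref{cutc}. Fix $n$. We show that $\pi_t(U_n)=\pi_t(V_n)$ by descending induction on $t$; the case $t=0$ is the assertion. For $t=n$ we use $U^\flat=V^\flat$. Let $t<n$, and put $m=n-t-1$. By \eqref{eq:split}, the natural map
\[
B^{\ot t}\ot A\ot A^{\ot m}\ot N\longrightarrow B^{\ot(t+1)}\ot A^{\ot m}\ot N
\]
has kernel $B^{\ot t}\ot W\ot A^{\ot m}\ot N$. The subgroups $\pi_t(U_n)\subseteq\pi_t(V_n)$ have the same image under this map, by induction, and the same intersection with its kernel, because $U^\sharp=V^\sharp$. Hence they are equal.
\end{proof}

\subsection{Arbitrary submodules}\label{ss:good}

\begin{theorem}\label{thm:P}
If $M$ has only finitely many left ideals, then every finitely generated act is good.
\end{theorem}

\begin{proof}
Each free act $\Phi_d$ has finitely many subacts, and a quotient of an act has no more subacts than the act itself. So a finitely generated act has finitely many subacts, all of which are therefore finitely generated.

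Suppose the theorem is false, and let $X_0$ be a counterexample with as few subacts as possible. There is then a non-zero $M$-noetherian module, so by Lemma \ref{lem:acts}\ref{acts2} we may choose a congruence $\theta$ that is maximal subject to $X=X_0/\theta$ not being good. By these choices,
\begin{equation}\label{eq:min}
\text{all proper subacts and all proper quotients of $X$ are good.}
\end{equation}
Also $X\neq\{0\}$, as $P_{\{0\}}=\Z$. Fix an $M$-noetherian module $N$ for which $P_X\ot N$ is not noetherian.

Say that a word is \emph{generating} if its letters generate $X$. The other words span the submodule $\sum_YP_Y$ of $P_X$, where $Y$ ranges over the finitely many proper subacts. Let
\[
Q=P_X\Big/\sum_YP_Y.
\]
The generating words form a $\Z$-basis of $Q$, and we use the same symbol for an element of $P_X$ and its image in $Q$. Each $P_Y\ot N$ is noetherian by \eqref{eq:min}, so $Q\ot N$ is not noetherian.

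Let $\Gamma$ be the automorphism group of $X$, acting on the right. It acts on $Q$ letter by letter, commuting with the operators, and it permutes the generating words freely. Each homogeneous component $Q_n$ is therefore a free right $\Z[\Gamma]$-module.

By a \emph{$\Gamma$-module} we mean a module $L$, with operators indexed as for $N$, on which $\Gamma$ acts on the left by module automorphisms. For such an $L$, the group $Q\ot_\Gamma L$ is a module under the operators of $Q$ and those of $L$. If we take
\[
L_0=\Z[\Gamma]\ot N=\bigoplus_{\gamma\in\Gamma}\gamma\ot N,
\]
then $Q\ot_\Gamma L_0=Q\ot N$. Two lemmas are needed, the second of which is the decisive one.

\begin{lemma}\label{lem:L0}
The $\Gamma$-invariant submodules of $L_0$ satisfy the ascending chain condition.
\end{lemma}

\begin{proof}
Choose $n$ with $Q_n\neq0$. As $Q_n$ is free over $\Z[\Gamma]$, the assignment $L\mapsto Q_n\ot_\Gamma L$ is a strictly increasing map from $\Gamma$-invariant submodules of $L_0$ to subgroups of $Q_n\ot N$. These subgroups are invariant under $M^n$ and the operators of $N$. With these operators, $Q_n\ot N$ is a quotient of $A_X^{\ot n}\ot N$, which is noetherian by $n$ applications of Lemma \ref{lem:acts}\ref{acts1}.
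\end{proof}

\begin{lemma}\label{lem:isolate}
Let $L$ be a $\Gamma$-module, and let $U$ be a non-zero submodule of $Q\ot_\Gamma L$. Then there exist a non-zero $\ell\in L$, and a finite sequence $\bp$ of pairs of distinct elements of $X$, such that $j\ot\ell\in U$ for all $j\in J(\bp)$.
\end{lemma}

\begin{proof}
Choose a non-zero homogeneous element of $U$, say of degree $n$, and write it as
\[
f=u_0\ot\ell_0+u_1\ot\ell_1+\cdots+u_s\ot\ell_s,
\]
where the $u_h$ are generating words of length $n$ in distinct $\Gamma$-orbits, and the $\ell_h$ are non-zero. Let $\kappa_h$ be the kernel of the surjective morphism $\widehat u_h:\Phi_n\to X$, which is a congruence on $\Phi_n$. Two surjective morphisms $\Phi_n\to X$ with the same kernel differ by an automorphism of $X$, so the $\kappa_h$ are distinct. Renumber so that $\kappa_0$ is minimal among them. We may then choose
\[
(p_h,q_h)\in\kappa_h\setminus\kappa_0\qquad\text{for $1\leq h\leq s$.}
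\]
Put $r=s+n$, and define
\[
p_{s+i}=(1,i)\quad\text{and}\quad q_{s+i}=0\qquad\text{for $1\leq i\leq n$.}
\]
These further pairs also lie outside $\kappa_0$, since the letters of $u_0$ are non-zero. Thus
\[
\bp=\big((\widehat u_0(p_1),\widehat u_0(q_1)),\ldots,(\widehat u_0(p_r),\widehat u_0(q_r))\big)
\]
is a sequence of pairs of distinct elements of $X$.

For arbitrary $a_1,\ldots,a_r\in M$, and arbitrary words $z_0,\ldots,z_r$ in $P_{\Phi_n}$, consider
\[
\xi=z_0\,(a_1p_1-a_1q_1)\,z_1\cdots z_{r-1}\,(a_rp_r-a_rq_r)\,z_r\in P_{\Phi_n}.
\]
Each word in the expansion of $\xi$ contains the letter $(a_{s+i},i)$ for every $i\in\bn$. So $\xi$ is a $\Z$-linear combination of morphisms of $\cC$, and we may apply it to $f$. By \eqref{eq:eval},
\[
\xi f=\sum_{h=0}^s\widehat u_h(\xi)\ot\ell_h.
\]
For $1\leq h\leq s$, the ring homomorphism $\widehat u_h$ annihilates the factor $a_hp_h-a_hq_h$ of $\xi$. Hence $\widehat u_0(\xi)\ot\ell_0=\xi f\in U$. Since $\widehat u_0:\Phi_n\to X$ is surjective, the elements $\widehat u_0(\xi)$ span $J(\bp)$, and the lemma holds with $\ell=\ell_0$.
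\end{proof}

We can now finish the proof of the theorem. By Lemma \ref{lem:L0}, there is a $\Gamma$-invariant submodule $K$ of $L_0$ that is maximal subject to $Q\ot_\Gamma(L_0/K)$ not being noetherian. Put $L=L_0/K$. An infinite strictly ascending chain in $Q\ot_\Gamma L$ has a non-zero term $U$, and then $(Q\ot_\Gamma L)/U$ is not noetherian.

Let $\ell$ and $\bp$ be given by Lemma \ref{lem:isolate}, and let $N'$ be the submodule of $L$ generated by $\ell$, without using the action of $\Gamma$. A preimage of $\ell$ in $L_0$ lies in the sum of finitely many of the submodules $\gamma\ot N$. So $N'$ is a subquotient of a finite direct sum of copies of $N$, and is $M$-noetherian by Lemma \ref{lem:closed}. Consider the homomorphism of modules
\[
\eta:P_X\ot N'\longrightarrow(Q\ot_\Gamma L)/U,\qquad u\ot\nu\longmapsto u\ot\nu+U.
\]
Its kernel contains $j\ot\ell$ for all $j\in J(\bp)$, and so absorbs $\bp$, since $\ell$ generates $N'$. The pairs in $\bp$ define proper quotients of $X$, which are good by \eqref{eq:min}. Lemma \ref{lem:cut} therefore shows that the image of $\eta$ is noetherian.

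Now $L'=\sum_{\gamma\in\Gamma}\gamma N'$ is a non-zero $\Gamma$-invariant submodule of $L$. As $u\ot\gamma\nu=u\gamma\ot\nu$, the image of $\eta$ contains the image of $Q\ot_\Gamma L'$. The cokernel of $\eta$ is thus a quotient of $Q\ot_\Gamma(L/L')$, which is noetherian by the maximality of $K$. It follows that $(Q\ot_\Gamma L)/U$ is noetherian, a contradiction.
\end{proof}

\begin{eg}
To see the calculation of Lemma \ref{lem:isolate} in a small case, let $M=G$ be a group, and let $X=G\cup\{0\}$. Write $[g]$ for the letter $g\in G$, and suppose a submodule of $P_X$ contains
\[
f=[1][g]+[1][1],\qquad\text{where $g\neq1$.}
\]
The second word has two equal letters, and the first does not. Appending a copy of the first letter, and subtracting the result of appending a copy of the second, therefore removes the second word and leaves the product
\[
[1]\,[g]\,\big([1]-[g]\big).
\]
The last factor vanishes on passing to the proper quotient $G/\langle g\rangle\cup\{0\}$ of $X$.
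\end{eg}

\section{Groups and regular monoids}\label{sec:groups}

We now apply Theorem \ref{thm:P} to obtain our main result. Recall that $M$ is \emph{regular} if $a\in aMa$ for all $a\in M$. Groups and inverse monoids are regular.

\begin{theorem}\label{thm:main}
Suppose $M$ is regular, or has only finitely many left ideals. In particular, $M$ may be any group. Then the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{m1} $k(M\wr\cE)$ is locally noetherian;
\item\label{m2} $k(M\wr\cT)$ is locally noetherian;
\item\label{m3} $k[M^n]$ is left noetherian for all $n\in\N$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:nec}, each of \ref{m1} and \ref{m2} implies \ref{m3}. Conversely, assume \ref{m3}, so that $k$ is $M$-noetherian. If $M$ has finitely many left ideals, then each $P_{\Phi_d}\ot k$ is noetherian by Theorem \ref{thm:P}, and Lemma \ref{lem:suff} gives \ref{m1} and \ref{m2}.

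It remains to show that a regular monoid $M$ with $k[M]$ left noetherian has finitely many left ideals. Every left ideal is a union of principal ones, and by Ramsey's theorem an infinite poset contains an infinite antichain, ascending chain or descending chain. So it suffices to exclude these three possibilities for principal left ideals.

Either of the first two yields a strictly ascending chain of left ideals of $M$, by taking finite unions, and hence of $k[M]$. As for the third, regularity allows us to write a strictly descending chain as $Me_1\supsetneq Me_2\supsetneq\cdots$, with the $e_i$ idempotent. Right multiplication by $e_{i+1}$ is a retraction of $k[Me_i]$ onto $k[Me_{i+1}]$, so
\[
k[Me_i]=k[Me_{i+1}]\oplus C_i
\]
for a non-zero left ideal $C_i$. But then $C_1\subsetneq C_1\oplus C_2\subsetneq\cdots$ is a strictly ascending chain in $k[M]$.
\end{proof}

By a theorem of Hall \cite{Hall}, the group ring of a polycyclic-by-finite group over a left noetherian ring is left noetherian. Finite direct powers of polycyclic-by-finite groups are polycyclic-by-finite, so we obtain the exact counterpart of the theorem for $\FI_G$ in \cite{SS2}.

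\begin{corollary}\label{cor:poly}
If $G$ is polycyclic-by-finite and $k$ is left noetherian, then every finitely generated $\FS_G^{\rm op}$-module over $k$ is noetherian. \qed
\end{corollary}

\begin{eg}
A submodule of the principal module $F_1$ for $G\wr\cE$ is a sequence of left ideals $I_n\subseteq k[G^n]$, for $n\geq1$, such that each $I_n$ is invariant under permutations of the coordinates, and is sent into $I_{n+1}$ by
\[
(g_1,\ldots,g_n)\longmapsto(g_1,\ldots,g_n,g_n).
\]
For example, one may fix $g\in G$ and let $I_n$ be generated by $(g,\ldots,g)-1$. When $G=\Z$, the ring $k[G^n]$ is the Laurent polynomial ring in $t_1,\ldots,t_n$, and the displayed map is the substitution $t_n\mapsto t_nt_{n+1}$. For $G$ and $k$ as in Corollary \ref{cor:poly}, every such sequence is generated by finitely many elements.
\end{eg}

\begin{remark}
Contravariance is essential. Let $G$ be any infinite group, and let $\cC$ be $G\wr\cE$ or $G\wr\cT$. The covariant principal module $\bigoplus_nk[\cC_{2,n}]$ has degree $1$ part $k[G^2]$, which is free of infinite rank over $k[\cC_{1,1}]=k[G]$. So it is not noetherian.
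\end{remark}

\begin{remark}
For trivial $M$, Section \ref{sec:P} gives a proof of the noetherian theorem for $\FS^{\rm op}$ from \cite{SS1} that uses neither term orders nor well-quasi-orders.
\end{remark}

\section{Commutative monoids}\label{sec:comm}

A commutative monoid with noetherian monoid ring can have infinitely many left ideals, so Theorem \ref{thm:P} does not apply to it. Here, however, the labels can be ordered, and the Gr\"obner method of \cite{SS1,Richter} is available. The combinatorial input, Lemma \ref{lem:wqo}, is in essence the well-quasi-ordering theorem of Draisma and Oosterhof \cite{DO}. We prove it in the form we need.

A quasi-order is a \emph{well-quasi-order} if every infinite sequence has an infinite ascending subsequence; equivalently, if it has no infinite antichain and no infinite strictly descending chain. Finite products of well-quasi-orders are well-quasi-orders. We use two further facts.
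\begin{itemize}
\item Higman's lemma \cite{Higman}: the finite sequences over a well-quasi-order are well-quasi-ordered, where $(s_1,\ldots,s_m)\leq(t_1,\ldots,t_n)$ means that $s_i\leq t_{j_i}$ for some $j_1<\cdots<j_m$.
\item Maclagan's theorem \cite{Maclagan}: there is no infinite antichain of monomial ideals in a polynomial ring in finitely many variables. Together with the ascending chain condition, this says that the ideals of a finitely generated free commutative monoid, including the empty one, are well-quasi-ordered by reverse inclusion.
\end{itemize}

\begin{theorem}\label{thm:comm}
If $M$ is commutative, then conditions \textup{\ref{m1}--\ref{m3}} of Theorem \ref{thm:main} are equivalent, and they hold if and only if $k$ is left noetherian and $M$ is finitely generated.
\end{theorem}

\begin{proof}
As before, each of \ref{m1} and \ref{m2} implies \ref{m3}. Condition \ref{m3} implies that $k=k[M^0]$ is left noetherian and, by Lemma \ref{lem:acts}\ref{acts2} applied to $\Phi_1$, that $M$ has the ascending chain condition on congruences. A commutative monoid with this property is finitely generated, by a theorem of Budach \cite{Budach}; see also \cite{Gilmer}.

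Now suppose $k$ is left noetherian and $M$ is finitely generated. By Lemma \ref{lem:suff}, we must show that $P_{\Phi_d}\ot k$ is noetherian. This property passes from a monoid to its quotients, so we may assume that $M$ is a free commutative monoid of finite rank.

Put $Z=M\times\bd$. Order $Z$ lexicographically, first by index and then by exponent vector. This is a well-order, and $z<z'$ implies $az<az'$ for all $a\in M$. Words over $Z$ of a given length are then well-ordered lexicographically, so each non-zero homogeneous element of $P_{\Phi_d}\ot k$ has a leading (greatest) word and a leading coefficient.

Call a morphism $\phi=(\ba,\alpha)$ of $M\wr\cE$ \emph{rigid} if the least preimage of $i$ under $\alpha$ increases with $i$. If $u<u'$ are words on which $\phi$ acts, first differing in position $i$, then $\phi u$ and $\phi u'$ first differ at the least preimage of $i$, and $\phi u<\phi u'$. So a rigid morphism sends leading words to leading words, and preserves leading coefficients.

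\begin{lemma}\label{lem:wqo}
Every infinite sequence of words over $Z$ has an infinite subsequence in which each term is the image of each earlier term under some rigid morphism.
\end{lemma}

\begin{proof}
For a word $u=x_1\cdots x_m$, and for $1\leq i\leq m+1$, let
\[
Y_i(u)=Mx_1\cup\cdots\cup Mx_{i-1},
\]
and write $Y(u)=Y_{m+1}(u)$. Attach to position $i\leq m$ the label $(x_i,Y_i(u))$, and order labels by
\[
(x,Y)\leq(x',Y')\quad\Longleftrightarrow\quad x'\in Mx\ \text{ and }\ Y'\subseteq Y.
\]
An $M$-invariant subset of $Z$ is a $d$-tuple of ideals of $M$, and $x'\in Mx$ means $Mx'\subseteq Mx$. So the labels are well-quasi-ordered, by Maclagan's theorem. By that theorem and Higman's lemma, we may pass to a subsequence with the following property. Whenever $u=x_1\cdots x_m$ precedes $v=y_1\cdots y_n$, we have $Y(v)\subseteq Y(u)$, and there are positions $j_1<\cdots<j_m$ with
\[
y_{j_i}\in Mx_i\quad\text{and}\quad Y_{j_i}(v)\subseteq Y_i(u)\qquad\text{for all $i\in\bm$.}
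\]
Put $j_0=0$ and $j_{m+1}=n+1$, so that the second inclusion also holds for $i=m+1$.

We define $(\ba,\alpha):n\to m$ as follows. For $j=j_i$, with $i\in\bm$, let $j\alpha=i$, and choose $a_j$ with $y_j=a_jx_i$. If instead $j_{i-1}<j<j_i$, then $y_j\in Y_{j_i}(v)\subseteq Y_i(u)$, so $y_j=a_jx_h$ for some $a_j\in M$ and some $h<i$, and we let $j\alpha=h$. In this case $j>j_{i-1}\geq j_h$. Thus $j_i$ is the least preimage of $i$ for every $i\in\bm$. So $(\ba,\alpha)$ is a rigid morphism, and it sends $u$ to $v$.
\end{proof}

To complete the proof, suppose some submodule $U$ of $P_{\Phi_d}\ot k$ is not finitely generated. Choose homogeneous elements $f_1,f_2,\ldots$ of $U$ in turn, such that $f_j$ lies outside the submodule $U^{(j)}$ generated by $f_1,\ldots,f_{j-1}$, and has the least leading word among the elements of $U\setminus U^{(j)}$ of its degree. Let $u_j$ and $c_j$ be the leading word and leading coefficient of $f_j$, and let $j_1<j_2<\cdots$ index a subsequence of the $u_j$ as in Lemma \ref{lem:wqo}. Since $k$ is left noetherian, for some $s$ we have
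\[
c_{j_s}=\sum_{i<s}b_ic_{j_i}\qquad\text{with $b_i\in k$.}
\]
Choose rigid morphisms $\phi_i$ with $\phi_iu_{j_i}=u_{j_s}$. Then $f_{j_s}-\sum_{i<s}b_i\phi_if_{j_i}$ lies in $U\setminus U^{(j_s)}$, has the same degree as $f_{j_s}$, and has a smaller leading word. This contradicts the choice of $f_{j_s}$.
\end{proof}

\begin{remark}
We have not been able to decide whether condition \ref{m3} of Theorem \ref{thm:main} implies \ref{m1} for every monoid. The proof of Theorem \ref{thm:P} uses finiteness of the set of left ideals in its induction on subacts, and the proof of Theorem \ref{thm:comm} uses Maclagan's theorem in its place.
\end{remark}

\section{Polynomials with operators}\label{sec:T}

A \emph{$T$-space} in a free algebra is a subspace closed under substitution; unlike a $T$-ideal, it need not be closed under multiplication. For free associative algebras in characteristic zero, Shchigolev proved that all $T$-spaces are finitely generated \cite{Shchigolev}. We end with a theorem of this kind for commutative algebras on which a monoid acts. When $M$ is free commutative, the polynomials concerned are the partial difference polynomials.

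Let $k$ be a field of characteristic zero, and let $R$ be the algebra of polynomials without constant term in commuting variables $x_{i,a}$, where $i\geq1$ and $a\in M$. The monoid $M$ acts on $R$ on the right by algebra endomorphisms, with $x_{i,a}\cdot b=x_{i,ab}$. For $f_1,f_2,\ldots\in R$, the corresponding \emph{substitution} is the algebra endomorphism $x_{i,a}\mapsto f_i\cdot a$. A $T$-space of $R$ is a subspace invariant under all substitutions.

\begin{theorem}\label{thm:T}
If $M$ is a polycyclic-by-finite group or a finitely generated commutative monoid, then every $T$-space of $R$ is generated, as a $T$-space, by finitely many polynomials.
\end{theorem}

\begin{proof}
Grade $R$ by the total degree in each family $\{x_{i,a}:a\in M\}$. Scaling these families separately shows that a $T$-space contains the homogeneous components of its elements. It therefore contains their full linearisations. A homogeneous polynomial is recovered from its full linearisation, up to a product of factorials, by identifying families of variables. Thus a $T$-space is determined by its intersections with the spaces
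\[
R_n=\operatorname{span}_k\{x_{1,a_1}\cdots x_{n,a_n}:a_1,\ldots,a_n\in M\}\qquad(n\geq1).
\]
Identify $R_n$ with $k[M^n]$, so that $\bigoplus_{n\geq1}R_n$ is the principal module $F_1$ for $M\wr\cE$. A morphism $(\bb,\beta):m\to n$ acts on $R_n$ as the substitution with
\[
f_i=\prod_{j\beta=i}x_{j,b_j}\qquad\text{for $i\in\bn$.}
\]
So the intersections of a $T$-space with the $R_n$ form a submodule of $F_1$. This module is noetherian, by Corollary \ref{cor:poly} or Theorem \ref{thm:comm}. Hence the $T$-spaces of $R$ satisfy the ascending chain condition, and the theorem follows.
\end{proof}

\footnotesize
\begin{thebibliography}{99}

\bibitem{Budach}
L.~Budach. Struktur Noetherscher kommutativer Halbgruppen. \emph{Monatsb. Deutsch. Akad. Wiss. Berlin}, 6:85--88, 1964.

\bibitem{CEF}
T.~Church, J.~S. Ellenberg, and B.~Farb. FI-modules and stability for representations of symmetric groups. \emph{Duke Math. J.}, 164:1833--1910, 2015.

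\bibitem{CEFN}
T.~Church, J.~S. Ellenberg, B.~Farb, and R.~Nagpal. FI-modules over Noetherian rings. \emph{Geom. Topol.}, 18:2951--2984, 2014.

\bibitem{Cohen}
D.~E. Cohen. On the laws of a metabelian variety. \emph{J. Algebra}, 5:267--273, 1967.

\bibitem{dJP}
D.~H.~J. de Jongh and R.~Parikh. Well-partial orderings and hierarchies. \emph{Indag. Math.}, 39:195--207, 1977.

\bibitem{Djament}
A.~Djament. La propri\'et\'e noeth\'erienne pour les foncteurs entre espaces vectoriels (d'apr\`es A.~Putman, S.~Sam et A.~Snowden). S\'eminaire Bourbaki, \emph{Ast\'erisque}, 380:35--60, 2016.

\bibitem{Draisma}
J.~Draisma. Topological Noetherianity of polynomial functors. \emph{J. Amer. Math. Soc.}, 32:691--707, 2019.

\bibitem{DK}
J.~Draisma and J.~Kuttler. Bounded-rank tensors are defined in bounded degree. \emph{Duke Math. J.}, 163:35--63, 2014.

\bibitem{DO}
J.~Draisma and F.~M. Oosterhof. Markov random fields and iterated toric fibre products. \emph{Adv. in Appl. Math.}, 97:64--79, 2018.

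\bibitem{Gilmer}
R.~Gilmer. \emph{Commutative Semigroup Rings}. University of Chicago Press, 1984.

\bibitem{Hall}
P.~Hall. Finiteness conditions for soluble groups. \emph{Proc. London Math. Soc. (3)}, 4:419--436, 1954.

\bibitem{Higman}
G.~Higman. Ordering by divisibility in abstract algebras. \emph{Proc. London Math. Soc. (3)}, 2:326--336, 1952.

\bibitem{KKM}
M.~Kilp, U.~Knauer, and A.~V. Mikhalev. \emph{Monoids, Acts and Categories}. Walter de Gruyter, 2000.

\bibitem{Maclagan}
D.~Maclagan. Antichains of monomial ideals are finite. \emph{Proc. Amer. Math. Soc.}, 129:1609--1615, 2001.

\bibitem{MR}
C.~R. Murthy and J.~R. Russell. A constructive proof of Higman's lemma. In \emph{Fifth Annual IEEE Symposium on Logic in Computer Science}, pages 257--267, 1990.

\bibitem{PY}
N.~Proudfoot and B.~Young. Configuration spaces, $\mathrm{FS}^{\rm op}$-modules, and Kazhdan--Lusztig polynomials of braid matroids. \emph{New York J. Math.}, 23:813--832, 2017.

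\bibitem{PS}
A.~Putman and S.~V. Sam. Representation stability and finite linear groups. \emph{Duke Math. J.}, 166:2521--2598, 2017.

\bibitem{Richter}
G.~Richter. Noetherian semigroup rings with several objects. In \emph{Group and Semigroup Rings}, volume 126 of \emph{North-Holland Math. Stud.}, pages 231--246. North-Holland, 1986.

\bibitem{SS1}
S.~V. Sam and A.~Snowden. Gr\"obner methods for representations of combinatorial categories. \emph{J. Amer. Math. Soc.}, 30:159--203, 2017.

\bibitem{SS2}
S.~V. Sam and A.~Snowden. Representations of categories of $G$-maps. \emph{J. Reine Angew. Math.}, 750:197--226, 2019.

\bibitem{Shchigolev}
V.~V. Shchigolev. Finite basis property of $T$-spaces over fields of characteristic zero. \emph{Izv. Math.}, 65:1041--1071, 2001.

\bibitem{Tosteson}
P.~Tosteson. Stability in the homology of Deligne--Mumford compactifications. \emph{Compos. Math.}, 157:2635--2656, 2021.

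\end{thebibliography}

\end{document}
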